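# A short proof that the slow divergence integral of the piecewise linear $VI_3$ two-fold has at most one zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huzak and Kristiansen proved that the slow divergence integral of a regularized piecewise linear $VI_3$ two-fold either vanishes identically or has at most one positive zero, counted with multiplicity, and that a simple zero can occur. We give a short proof that starts from the differential equation and uses only calculus. The derivative of the integral is a positive multiple of $N-a$, where $a$ is a parameter and $N$ is an explicit function independent of $a$. One differentiation shows that $N$ is constant or strictly monotone, and Rolle's theorem gives the bound.

## 1. Introduction

### The theorem

A piecewise linear system with a $VI_3$ two-fold has the normal form [1]
$$
Z^-=(-1+\beta y,\;-x+\gamma y)\quad (y<0),\qquad
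Z^+=(B+\alpha_+x+\beta_+y,\;\delta_+x+\gamma_+y)\quad (y>0),
$$
with $B>\delta_+>0$. We write $\beta,\gamma$ for the parameters $\beta_-,\gamma_-$ of [1]. The sliding vector field on $y=0$ is
$$
X^{sl}(x)=\frac{B-\delta_+}{1+\delta_+}\,(1+ax),\qquad a:=\frac{\alpha_+}{B-\delta_+}.
$$

For $x>0$, the orbit of $Z^-$ through $(x,0)$ enters $y<0$. If it returns to the axis, its first point of return is denoted by $(\Pi(x),0)$. Together with $\Pi(0)=0$, this defines the *Poincaré half-map*.

Let $\phi:\mathbb R\to(0,1)$ be a regularization function; in particular, $\phi$ is onto and $\phi'>0$. The *slow divergence integral* is
$$
I(x)=(1+\delta_+)\,\phi'\!\Big(\phi^{-1}\Big(\frac1{1+\delta_+}\Big)\Big)\int_{\Pi(x)}^x\frac{u\,du}{X^{sl}(u)} .
$$
Its domain is the largest interval $[0,b)$ on which $\Pi(x)$ is defined and $X^{sl}>0$ on $[\Pi(x),x]$. Thus $I$ is a positive constant times
$$
F(x)=\int_{\Pi(x)}^x\frac{u\,du}{1+au}.
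$$

**Theorem 1** (Huzak–Kristiansen [1, Theorem 2.4]). *Suppose that*
$$
\big(\beta\ne0\ \text{ and }\ (\alpha_+,\gamma)\ne(0,0)\big)\quad\text{or}\quad\big(\beta=0\ \text{ and }\ \alpha_++\gamma(B-\delta_+)\ne0\big).\tag{C}
$$
*Then $I$ has at most one zero in $(0,b)$, counted with multiplicity. There are parameter values satisfying (C) for which $I$ has a simple zero in $(0,b)$. If (C) fails, then $I\equiv0$.*

Note that (C) fails exactly when $\beta\gamma=0$ and $a+\gamma=0$.

The theorem matters because zeros of $I$ control the limit cycles of the regularized system [2]. As explained in [1], under (C) it implies that a compact family of the corresponding canard cycles produces at most two limit cycles in a generic unfolding, and that two can occur.

### Previous proofs

The proof in [1] intersects the graph of $\Pi$ with a conic and counts the contacts of that conic with a cubic vector field. It treats saddles, nodes, degenerate nodes and foci separately, in thirty subcases altogether.

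The simplest previous proof we know is that of Huzak, Kristiansen, Perez and da Silva [3], which also covers visible folds. Following a suggestion by a referee of [1], they use the integral characterization of half-maps [4] to relate zeros of $I$ to crossing limit cycles of an auxiliary piecewise linear system.

That reduction removes the subcases, but the crossing limit cycles must still be counted. The general tool for this is the theorem of Carmona, Fernández-Sánchez and Novaes [5] that a two-zone system without sliding has at most one limit cycle, which is hyperbolic; see also the earlier works [6, 7]. Its proof studies two derivatives of a displacement function, an associated conic, and the behaviour at the origin and at infinity. A separate argument then excludes non-hyperbolic cycles.

### What is new

The contribution is the proof in Section 2, which relies on no result from the papers above. We solve the equation $F'(x)=0$ for the parameter $a$, obtaining $a=N(x)$. The new step is identity (6), which shows that $N'$ has the sign of $\beta\gamma$ everywhere. This gives uniqueness, simplicity and the exceptional case $I\equiv0$ together. It replaces both the contact analysis of [1] and the passage through crossing limit cycles in [3]. We use no auxiliary piecewise linear system, classification of equilibria or series expansion.

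The other ingredients are known, and we prove them so that the argument is complete.

- The description of $\Pi$ in Lemma 2 is due to Carmona and Fernández-Sánchez [4]. We verify it by writing down the orbit.
- The sign rule (2) is from [8]. The energy argument for it is also used in [9].
- Formula (5) is a rearrangement of the derivative computed in [1].

The factor $x+\Pi(x)$ in (6) has local counterparts in the contact points of [1] and in the second derivative computed in [5]. Solving for a parameter and proving that the resulting ratio is monotone is a familiar device in the study of Abelian integrals.

Section 3 gives two by-products, neither of which is needed for Theorem 1.

## 2. Proof of Theorem 1

### Step 1. The half-map

Let
$$
V(u)=1-\gamma u+\beta u^2,\qquad G(u)=\int_0^u\frac{v\,dv}{V(v)}\quad(\ell<u<r),
$$
where $(\ell,r)$ is the largest interval containing $0$ on which $V>0$.

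The function $G$ is strictly decreasing on $(\ell,0]$ and strictly increasing on $[0,r)$. It tends to $+\infty$ at both ends: a finite end is a zero of $V$, and at an infinite end the integral diverges because $\deg V\le2$. So for each $x\in(0,r)$ there is a unique $p=p(x)\in(\ell,0)$ with $G(p)=G(x)$. The function $p$ is smooth and decreasing, extends continuously by $p(0)=0$, and satisfies
$$
p'=\frac{x\,V(p)}{p\,V(x)}.\tag{1}
$$

**Lemma 2.** *The half-map has domain $[0,r)$ and equals $p$. Moreover, for $0<x<r$,*
$$
\operatorname{sgn}(x+p)=-\operatorname{sgn}\gamma.\tag{2}
$$

*Proof.* The orbit $(X(t),Y(t))$ of $Z^-$ through $(x,0)$ is determined by $X=\gamma Y-\dot Y$ and
$$
\ddot Y-\gamma\dot Y+\beta Y=1,\qquad Y(0)=0,\quad \dot Y(0)=-x.\tag{3}
$$
Let $0<x<r$. Since $V>0$ on $[p,x]$, the solution of $\dot u=-V(u)$, $u(0)=x$, decreases to $p$ in a finite time $T$. On $[0,T]$ put
$$
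s=G(x)-G(u),\qquad Y=-\int_0^{s}e^{\beta\sigma}\,d\sigma .
$$
Then $\dot s=u$, and hence
$$
1-\beta Y=e^{\beta s},\qquad \dot Y=-u\,e^{\beta s},\qquad \ddot Y=(1-\gamma u)\,e^{\beta s}.
$$
So $Y$ solves (3). Since $s>0$ on $(0,T)$ and $s(T)=0$, we have $Y<0$ on $(0,T)$, $Y(T)=0$ and $X(T)=p$. Thus $\Pi(x)=p$.

Multiplying (3) by $2\dot Y$ and integrating over $[0,T]$ gives
$$
p^2-x^2=2\gamma\int_0^T\dot Y^2\,dt .
$$
As $p-x<0$, this proves (2).

Finally, suppose that $r$ is finite and $x\ge r$. Since $V(r)=0$, the function $h=X-r-Y/r$ satisfies $\dot h=h/r$, so it stays nonnegative. At a first return we would have $Y=0$ and $X=-\dot Y\le0$, and so $h<0$. Hence the orbit does not return. ∎

### Step 2. Two identities

For $0<x<r$ define
$$
N(x)=\frac{V(x)-V(p)}{xV(p)-pV(x)}=\frac{\beta(x+p)-\gamma}{1-\beta xp}.\tag{4}
$$
The first denominator is positive because $p<0<x$. The second form follows by cancelling $x-p$, so its denominator is positive too.

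By (1), for $0<x<b$,
$$
F'(x)=\frac{x}{V(x)}\left(\frac{V(x)}{1+ax}-\frac{V(p)}{1+ap}\right)
=\underbrace{\frac{x\,\big(xV(p)-pV(x)\big)}{V(x)(1+ax)(1+ap)}}_{>0}\;\big(N(x)-a\big).\tag{5}
$$

The partial derivatives of the last expression in (4) with respect to $x$ and $p$ are $\beta V(p)/(1-\beta xp)^2$ and $\beta V(x)/(1-\beta xp)^2$, respectively. Using (1) again,
$$
N'(x)=\frac{\beta\,\big(V(p)+V(x)\,p'\big)}{(1-\beta xp)^2}
=\frac{\beta\,V(p)}{(1-\beta xp)^2}\cdot\frac{x+p}{p}.\tag{6}
$$
By (2) and $p<0$, it follows that
$$
\operatorname{sgn}N'=\operatorname{sgn}(\beta\gamma)\quad\text{on }(0,r).
$$

### Step 3. Conclusion

The function $F$ is continuous on $[0,b)$ and $F(0)=0$. By (4), $N(0^+)=-\gamma$.

*Suppose $\beta\gamma=0$.* Then $N\equiv-\gamma$, so by (5) $F'$ has the sign of $-(a+\gamma)$ throughout $(0,b)$. If $a+\gamma=0$, which is exactly the case where (C) fails, then $F\equiv0$. Otherwise $F$ has no zero in $(0,b)$.

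*Suppose $\beta\gamma\neq0$.* Then $N$ is strictly monotone, so $F'$ vanishes at no more than one point of $(0,b)$. If $F(x_0)=0$ with $x_0\in(0,b)$, Rolle's theorem places that point in $(0,x_0)$. Hence $F'\ne0$ on $[x_0,b)$. So every zero of $F$ in $(0,b)$ is simple and has no zero to its right. There is therefore at most one, counted with multiplicity.

*A zero occurs.* Fix any $\beta,\gamma$ with $\beta\gamma\ne0$ and any $x_0\in(0,r)$, and put $p_0=p(x_0)$. We have $x_0<b$ exactly when $-1/x_0<a<-1/p_0$. On this interval,
$$
a\longmapsto\int_{p_0}^{x_0}\frac{u\,du}{1+au}\tag{7}
$$
is continuous. It tends to $+\infty$ at the left end, where the pole of the integrand approaches $x_0>0$. It tends to $-\infty$ at the right end, where the pole approaches $p_0<0$. So it vanishes for some $a$. Take $B=2$, $\delta_+=1$ and $\alpha_+=a$. Then (C) holds and $I(x_0)=0$, and this zero is simple by the previous paragraph. ∎

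## 3. Two by-products

### 3.1. Exactly when the zero exists

By Step 3, an isolated zero in $(0,b)$ requires $\beta\gamma\neq0$. The substitution $u\mapsto-u$ in $F$ and $G$ shows that a zero exists for $(\beta,\gamma,a)$ if and only if one exists for $(\beta,-\gamma,-a)$. So we may assume $\gamma>0$.

**Proposition 3.** *Let $\gamma>0$ and $\beta\ne0$. If $\beta>0$, put $a_*=-1/r$, with $1/\infty=0$. If $\beta<0$, so that $\ell$ and $r$ are finite, let $a_*$ be the unique number in $(-1/r,-1/\ell)$ with*
$$
\int_\ell^r\frac{u\,du}{1+a_*u}=0 .
$$
*Then $I$ has a zero in $(0,b)$ if and only if $a$ lies strictly between $-\gamma$ and $a_*$. As $a$ moves from $-\gamma$ to $a_*$, the zero increases strictly from $0$ to $r$.*

For $\beta>0$ this recovers the parameter regions of [1]. For $\beta<0$ it sharpens [1, Theorem 3.3], where existence is proved for $a<-\gamma$ sufficiently close to $-\gamma$.

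*Proof.* The derivative of (7) with respect to $a$ is $-\int_{p_0}^{x_0}u^2(1+au)^{-2}\,du<0$. So (7) has a unique zero $A(x_0)$, which is continuous in $x_0$ by the implicit function theorem. The same reasoning on $[\ell,r]$ shows that $a_*$ is well defined when $\beta<0$.

By Theorem 1, $A$ is injective on $(0,r)$, hence strictly monotone. It remains to find its limits at the two ends. Rolle's theorem and (5) give $A(x)=N(\xi)$ for some $\xi\in(0,x)$. Therefore $A(0^+)=-\gamma$.

If $\beta>0$, then $N$ is increasing, so $-1/x<A(x)<N(x)$. Also $\ell=-\infty$, so $p\to-\infty$ as $x\to r$. Dividing the numerator and denominator of the last expression in (4) by $xp$ shows that $N(x)\to-1/r$. Hence $A(x)\to a_*$.

If $\beta<0$, fix any $a\ne a_*$ in $(-1/r,-1/\ell)$. As $x\to r$, $F(x)$ tends to $\int_\ell^r u(1+au)^{-1}du$, which has the sign of $a_*-a$. But $F(x)$ has the sign of $A(x)-a$. Since $a$ was arbitrary, $A(x)\to a_*$. ∎

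### 3.2. Visible folds

The same two identities recover the bound of [3] for cycles on the side of a visible fold. After a linear change of coordinates, the field on that side is $(1+\beta y,\,-x+\gamma y)$ in $y<0$. The slow divergence integral is again a nonzero constant times an integral of the form $F$.

Here we quote the following properties of the half-map $p$ from [5, Section 2].

- It exists only if $4\beta>\gamma^2$, and is then continuous on an interval $[\lambda,\infty)$.
- On $(\lambda,\infty)$ it is smooth and negative. It satisfies (1) and (2), now with $V(u)=1+\gamma u+\beta u^2>0$.
- We have $p(\lambda)<0=\lambda$ if $\gamma>0$, and $p(\lambda)=0<\lambda$ if $\gamma<0$. If $\gamma=0$, then $p(\lambda)=\lambda=0$.

Assume that the domain $[\lambda,b)$ of $F$ is nonempty. Define $N$ by the first expression in (4), with the new $V$. Then (5) and (6) hold unchanged.

If $\gamma=0$, then $p=-x$ and $N\equiv0$. So $F$ vanishes identically or has no positive zero.

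If $\gamma\ne0$, then $\gamma F(\lambda)<0$, and $\gamma(N-a)$ is strictly increasing because $\beta>0$. Suppose that $F$ has a zero, and let $x_0$ be the first one. The mean value theorem gives $\xi\in(\lambda,x_0)$ with $\gamma F'(\xi)>0$. By (5), $\gamma F'>0$ on all of $[\xi,b)$. So $x_0$ is simple and is the only zero.
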